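\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[letterpaper,margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\N}{\mathbb N}
\newcommand{\Nzero}{\mathbb N_0}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ip}[2]{\left\langle#1,#2\right\rangle}
\title[Totally positive interpolation by minimization]
{Totally Positive Interpolation by Minimization\\
and Critical Sampling at Integer Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Where should a sum of translates of a totally positive function be sampled
so that its coefficients can be recovered stably and without redundancy?
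Krishtal and Wu proved that one suitably chosen node near each center is
enough, with bounds determined by the kernel and the separation of the
centers. We give a short elementary proof of their theorem. The nodes come
from minimizing the $\ell^1$ norm of the coefficients among sums that
alternate in sign with amplitude at least one. Truncating the minimizer
locates the nodes, and multiplying it by an exponential weight gives the
decay of the inverse collocation matrix. The minimization can be restricted
to the logarithms of the integers. This yields their critical sampling
theorem for positive operator orbits without rounding or Fredholm theory.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
We fix a bounded positive operator $A$ on an infinite-dimensional complex
Hilbert space $\HH$ and a vector $f$ whose orbit is a frame:
\begin{equation}\label{eq:frame}
 a_0\norm x^2\le\sum_{n\ge0}|\ip x{A^nf}|^2\le b_0\norm x^2,
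 \qquad x\in\HH,
\end{equation}
where $0<a_0\le b_0<\infty$. Such an orbit is very redundant, and one would
like to retain as little of it as possible. A \emph{design} consists of a
locally finite set $T\subset[0,\infty)$ and weights $w_t>0$. It is an
\emph{integer design} if $T\subset\Nzero=\{0,1,2,\ldots\}$. We write
$N_T(R)=\#(T\cap[0,R])$ and denote by $n_A(R)$ the number of eigenvalues of
$A$ in $(0,e^{-1/R}]$.

Wu \cite{Wu26} showed that $N_T(R)\ge n_A(R)-O(1)$ whenever
$(\sqrt{w_t}A^tf)_{t\in T}$ is a frame. Krishtal and Wu
\cite[Theorem~3.4]{KW26} then found designs for which this family is a Riesz
basis and $N_T(R)=n_A(R)+O(1)$. Their construction rests on an interpolation
theorem for totally positive functions \cite[Theorem~3.1]{KW26}. Our aim is
to give simpler proofs of both theorems in their full generality.

\subsection{Interpolation and sampling by minimization}
The interpolation theorem, stated below as Theorem~\ref{thm:main}, concerns
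the sums
\begin{equation}\label{eq:F}
 F_c(x)=\sum_jc_j\varphi(x-y_j),
\end{equation}
where $\varphi$ is nonzero, continuous, integrable, and totally positive,
and $y_{j+1}-y_j\ge h>0$. It provides separated nodes $u_j$ at bounded
distance from $y_j$ such that $M=(\varphi(u_i-y_j))$ has an exponentially
decaying inverse.

For $n$ centers, we obtain the nodes from the problem
\[
 \text{minimize }\norm c_1
 \quad\text{subject to}\quad
 u_1\le\cdots\le u_n,\qquad(-1)^iF_c(u_i)\ge1\quad(1\le i\le n),
\]
in which both the coefficients and the nodes vary. Moving a single node shows
that a minimizer satisfies $|F_c|\le1$, and this bounds its coefficients.
The signs of $F_c(u_i)$ therefore survive two modifications of $c$: deleting
distant coefficients, and multiplying by a slowly growing exponential. The
first modification bounds $|u_j-y_j|$. The second gives the decay of
$M^{-1}$, from which the remaining assertions follow at once.

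The same argument applies when the nodes are confined to a closed set on
which $F_c$ still controls $c$. For operator orbits, the set
$\{\log n:n\in\N\}$ has this property. Theorem~\ref{thm:critical} thus
produces an integer design directly. Its weights are $w_t=t$ at all positive
times, whereas \cite{KW26} allows finitely many exceptions.

\subsection{Relation to earlier work}
To our knowledge, the only earlier proof of Theorem~\ref{thm:main} is the
one in \cite{KW26}. It bounds the coefficients through Ingham's inequality,
Gram matrices, and a lemma on inverses of localized matrices. It finds the
nodes by smoothing $\varphi$ with a Gaussian, proving strict total
positivity, and invoking the alternation theorem for Haar systems. The
inverse lemma is then applied a second time, and the smoothing is removed by
a limit. The passage to integer times uses compact perturbations, Fredholm
theory, finite completion, and removal of the excess of a frame. We need none
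of these steps. The main argument quotes only two classical properties of
$\varphi$, which are also used in \cite{KW26}. We prove these as well, so
that Schoenberg's representation theorem is not required either.

We retain the underlying idea of \cite{KW26}: an equioscillating sum with
bounded coefficients controls the inverse collocation matrix. For splines,
this idea goes back to Demko \cite{Demko85}. Our displacement argument is a
variant of the dimension count in \cite{KW26}, and the logarithmic change of
variables for orbits comes from \cite{KW26,Wu26}.

Lemma~\ref{lem:signs} is the finite case of a criterion of de Boor,
Friedland, and Pinkus \cite{DFP82}, which is applied to lattice translates in
\cite{DGLST26,Gro23}. Equioscillation without the Haar condition is known
from \cite{DNS80,JK70}; we derive the case that we need by one step of the
Remez exchange \cite[Chapter~8]{Powell81}. Diagonal dominance for a narrow
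band-limited function is a device of Ingham \cite{Ingham36} and of Narcowich
and Ward \cite{NW91}. Exponential weights are a standard source of decay
estimates \cite{CT73}, and they also appear in \cite[Lemma~2.3]{KW26}. Here
they are applied to a single vector, and no prior bound on $M^{-1}$ is used.

Section~\ref{sec:tools} contains the auxiliary lemmas. The two theorems are
stated and proved in Section~\ref{sec:main}. Section~\ref{sec:kernel}, which
may be skipped by readers willing to quote \cite{Schoenberg51}, proves the
two properties of the kernel.

\section{Alternation, coefficient bounds, and the spectrum}\label{sec:tools}
This section provides a sign lemma and a coefficient estimate for the
interpolation theorem, followed by the spectral information needed for
orbits.

A real matrix is \emph{totally positive} if all its minors are nonnegative.
A function $\varphi:\R\to\R$ is \emph{totally positive} if
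$(\varphi(u_i-y_j))$ is such a matrix for all finite increasing sequences
$(u_i)$ and $(y_j)$. A real vector \emph{alternates} if its entries are
nonzero and consecutive entries have opposite signs. We write
$\widehat\varphi(\xi)=\int_\R\varphi(x)e^{-ix\xi}\,dx$.

\subsection{Alternating vectors}
The following lemma allows minors to vanish. This is why we can work with
the kernel itself, without smoothing it.

\begin{lemma}\label{lem:signs}
Let $P$ be a totally positive $m\times n$ matrix, let $c\in\R^n$, and suppose
that $v=Pc$ alternates. Then the rows of $P$ are linearly independent; in
particular, $m\le n$. If $m=n$, then
\begin{equation}\label{eq:no-cancel}
 |c_j|=\sum_{i=1}^n|(P^{-1})_{ji}|\,|v_i|,\qquad 1\le j\le n.
\end{equation}
\end{lemma}
\begin{proof}
Suppose that the first $r$ rows are dependent, with $r$ minimal. Since
$v_1\ne0$, we have $r\ge2$. We choose $r-1$ columns on which the first $r-1$
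rows are independent. Let $\Delta_i\ge0$ be the minor with these columns and
the rows $\{1,\ldots,r\}\setminus\{i\}$, so that $\Delta_r>0$. When
restricted to the first $r$ rows, $v$ and the chosen columns are $r$ vectors
in a space of dimension $r-1$. Expanding their determinant along $v$ gives
$\sum_{i\le r}(-1)^iv_i\Delta_i=0$. This is impossible, because the numbers
$(-1)^iv_i$ are all positive or all negative.

If $m=n$, Cramer's rule gives $(-1)^{i+j}(P^{-1})_{ji}\ge0$. Hence there is
no cancellation in the sum $c_j=\sum_i(P^{-1})_{ji}v_i$.
\end{proof}

\subsection{The coefficient estimate}
The next two facts are due to Schoenberg \cite{Schoenberg51}. A direct proof
is given in Section~\ref{sec:kernel}.

\begin{lemma}\label{lem:kernel}
Let $\varphi$ be nonzero, continuous, integrable, and totally positive. Then
$\widehat\varphi$ has no real zeros, and there are $D,\alpha>0$ such that
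\begin{equation}\label{eq:decay}
 0\le\varphi(x)\le De^{-2\alpha|x|},\qquad x\in\R.
\end{equation}
\end{lemma}

To estimate a coefficient in \eqref{eq:F}, we turn $\varphi$ into a narrow
peak by convolution.

\begin{lemma}\label{lem:coeff}
Let $\varphi$ be as in Lemma~\ref{lem:kernel}, and let $h>0$. There is
$\Gamma>0$, depending only on $\varphi$ and $h$, such that
$\norm c_\infty\le\Gamma\norm{F_c}_\infty$ for every finite sum
\eqref{eq:F} with $y_{j+1}-y_j\ge h$.
\end{lemma}
\begin{proof}
We take $p$ with $p(0)=1$ and $\widehat p\in C_c^\infty(\R)$. Replacing
$p(x)$ by $p(tx)$ with $t$ large, we may assume that
$|p(x)|\le h^2/(\pi x)^2$. Then
\[
 \sum_{j\ne k}|p(y_k-y_j)|\le2\sum_{m\ge1}(\pi m)^{-2}=\tfrac13.
\]
By Lemma~\ref{lem:kernel}, $\widehat p/\widehat\varphi\in C_c^\infty(\R)$, so
$p=\kappa*\varphi$ for a Schwartz function $\kappa$. If
$|c_k|=\norm c_\infty$, then
\[
 \tfrac23\norm c_\infty\le\Bigl|\sum_jc_jp(y_k-y_j)\Bigr|
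 =|(\kappa*F_c)(y_k)|\le\norm\kappa_1\norm{F_c}_\infty.\qedhere
\]
\end{proof}

\subsection{The spectrum of a positive orbit frame}
The last lemma is used only for Theorem~\ref{thm:critical}. Apart from the
explicit constant, it is contained in \cite[Theorem~5.7]{ACCMP17}.

\begin{lemma}\label{lem:spectrum}
Let $A$ and $f$ be as in \eqref{eq:frame}. Then $\dim\ker A\le1$, and
$(\ker A)^\perp$ has an orthonormal basis $(e_j)_{j\ge0}$ such that
\[
 Ae_j=e^{-s_j}e_j,\qquad s_j\ge(1+a_0/b_0)s_{j+1}>0,\qquad
 \ip f{e_j}=\beta_j\sqrt{s_j},
\]
where $0<\inf_j\beta_j\le\sup_j\beta_j<\infty$.
\end{lemma}
\begin{proof}
Since $f$ is cyclic, we may assume that $\HH=L^2(\nu)$ for a finite measure
$\nu$ on $[0,\norm A]$, that $A$ is multiplication by $\lambda$, and that
$f=1$. As $\int\lambda^n\,d\nu=\ip f{A^nf}\to0$, the measure is carried by
$[0,1)$. For $J=[p,q]\subset[0,1)$, the upper frame bound at $\mathbf1_J$
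gives $\nu(J)\le b_0(1-p^2)$. If $\dim L^2(J,\nu)\ge2$, this space contains a
unit vector $x$ with $\int x\,d\nu=0$, and Cauchy--Schwarz gives
\[
 a_0\le\sum_{n\ge0}\Bigl|\int_J(\lambda^n-p^n)x\,d\nu\Bigr|^2
 \le\nu(J)\sum_{n\ge0}(q^{2n}-p^{2n})
 \le b_0\Bigl(\frac{1-p^2}{1-q^2}-1\Bigr).
\]
Thus each point of $[0,1)$ has a neighborhood on which $L^2(\nu)$ has
dimension at most one. It follows that $\nu$ consists of atoms increasing to
one, and consecutive atoms $p<q$ satisfy $(1-p^2)/(1-q^2)\ge1+a_0/b_0$. We
denote the positive atoms by $e^{-s_j}$ and their normalized indicators by
$e_j$. The bound on $s_j/s_{j+1}$ holds because $(1-e^{-2s})/s$ decreases.
Finally, \eqref{eq:frame} at $e_j$ gives
$a_0\le\beta_j^2s_j/(1-e^{-2s_j})\le b_0$, and $0<s_j\le s_0$.
\end{proof}

\section{Interpolation nodes and critical integer designs}\label{sec:main}
We now prove the interpolation theorem and apply it to a single orbit.

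\subsection{Nodes for separated centers}
The following statement is \cite[Theorem~3.1]{KW26}, with a supplement that
allows us to prescribe a set containing the nodes.

\begin{theorem}\label{thm:main}
Let $\varphi$ be nonzero, continuous, integrable, and totally positive, and
let $h>0$. There are constants $\rho,\delta,a,b,K,\eta>0$, depending only on
$\varphi$ and $h$, with the following property. Whenever $I$ is
$\{0,\ldots,N-1\}$, $\Nzero$, or $\Z$, and $(y_j)_{j\in I}$ is a real
sequence with $y_{j+1}-y_j\ge h$, one can find real nodes $(u_j)_{j\in I}$
such that:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item $|u_j-y_j|\le\rho$ and $u_{j+1}-u_j\ge\delta$ for all indices in $I$;
\item $M=(\varphi(u_i-y_j))_{i,j\in I}$ is boundedly invertible on
$\ell^2(I)$, and both $\norm{Mc}_2^2$ and $\norm{M^*c}_2^2$ lie between
$a\norm c_2^2$ and $b\norm c_2^2$ for every $c\in\ell^2(I)$;
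\item $|M_{ij}|+|(M^{-1})_{ij}|\le Ke^{-\eta|i-j|}$ for all $i,j\in I$.
\end{enumerate}
Moreover, suppose that $X\subset\R$ is closed and that
\begin{equation}\label{eq:norming}
 \norm c_\infty\le\Gamma\sup_{x\in X}|F_c(x)|
 \qquad\text{for all finitely supported real }c.
\end{equation}
Then the nodes can be chosen in $X$, with constants depending only on
$\varphi$, $h$, and $\Gamma$.
\end{theorem}
\begin{proof}
It suffices to prove the last assertion, since Lemma~\ref{lem:coeff} gives
\eqref{eq:norming} for $X=\R$. In the first two steps, $I$ is finite and is
relabeled as $\{1,\ldots,n\}$.

\emph{The minimizer.}
We call a pair $(c,u)\in\R^n\times X^n$ \emph{feasible} if
\[
 u_1\le\cdots\le u_n\qquad\text{and}\qquad
 (-1)^iF_c(u_i)\ge1\quad(1\le i\le n).
\]
The signs force the nodes to be distinct. Feasible pairs exist: by
\eqref{eq:norming}, the vectors $(\varphi(x-y_j))_j$, $x\in X$, span $\R^n$,
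so arbitrary values can be interpolated at some $n$ points of $X$. Since
$\varphi$ is continuous and vanishes at infinity, the feasible pairs with
$\norm c_1\le t$ form a compact set for each $t$. We may therefore fix a
feasible pair that minimizes $\norm c_1$.

For every feasible pair, Lemma~\ref{lem:signs} shows that the corresponding
matrix $M$ is invertible and that
\[
 \norm c_1=\sum_i\omega_i|F_c(u_i)|,\qquad
 \omega_i=\sum_j|(M^{-1})_{ji}|>0.
\]
Interpolating the values $(-1)^i$ at the same nodes gives a feasible pair
with norm $\sum_i\omega_i$. Hence every minimizing pair satisfies
$F_c(u_i)=(-1)^i$ for all $i$.

Suppose that $|F_c(x)|>1$ for some $x\in X$. By Lemma~\ref{lem:signs}, the
values of $F_c$ at the $n+1$ points $x,u_1,\ldots,u_n$, taken in increasing
order, do not alternate. Thus $x$ is adjacent to a node at which $F_c$ has
the same sign as at $x$. Moving this node to $x$ gives a minimizing pair with
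a nodal value of modulus greater than one, which we have just excluded.
Therefore $|F_c|\le1$ on $X$, and \eqref{eq:norming} yields
\begin{equation}\label{eq:minimizer}
 (Mc)_i=(-1)^i,\qquad\norm c_\infty\le\Gamma.
\end{equation}

\emph{Two modifications of the minimizer.}
With $D$ and $\alpha$ from \eqref{eq:decay}, separation of the centers gives
\begin{equation}\label{eq:S}
 \sum_je^{-\alpha|x-y_j|}\le S:=\frac2{1-e^{-\alpha h}},\qquad x\in\R.
\end{equation}
We put
\[
 \gamma=\frac{\alpha}{1+2\Gamma DS},\qquad
 \rho=\frac{\log2}\gamma,\qquad\eta=\gamma h.
\]
By convexity, $e^{\gamma t}-1\le(\gamma/\alpha)e^{\alpha t}$ for $t\ge0$, so
\[
 \sum_jM_{ij}|c_j|\bigl(e^{\gamma|u_i-y_j|}-1\bigr)
 \le\Gamma DS\gamma/\alpha\le\tfrac12.
\]
In view of \eqref{eq:minimizer}, for each row $i$ and each $\theta\in\R^n$ we
have the implication
\begin{equation}\label{eq:robust}
 |\theta_j-1|\le e^{\gamma|u_i-y_j|}-1\ \text{ for all }j
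 \quad\Longrightarrow\quad
 (-1)^i\sum_jM_{ij}\theta_jc_j\ge\tfrac12.
\end{equation}

We first take $\theta$ to be an indicator; the value $\theta_j=0$ is allowed
when $|u_i-y_j|\ge\rho$. If $u_k<y_k-\rho$, then \eqref{eq:robust} applies to
$\theta=\mathbf1_{\{j<k\}}$ in every row $i\le k$. For $k=1$, this says that
$0\ge\frac12$. For $k>1$, it gives a $k\times(k-1)$ submatrix of $M$ with an
alternating vector in its range, contrary to Lemma~\ref{lem:signs}. The
inequality $u_k>y_k+\rho$ is excluded in the same way, using
$\theta=\mathbf1_{\{j>k\}}$ and the rows $i\ge k$. Thus $|u_k-y_k|\le\rho$
for all $k$, and consequently
\begin{equation}\label{eq:index}
 e^{-\gamma|u_i-y_k|}\le2e^{-\eta|i-k|}.
\end{equation}

Next, we fix $k$ and set $d_j=c_je^{\gamma|y_j-y_k|}$. By the triangle
inequality, \eqref{eq:robust} applies in row $i$ to
$\theta_j=e^{\gamma(|y_j-y_k|-|u_i-y_k|)}$ and gives
$(-1)^i(Md)_i\ge\frac12e^{\gamma|u_i-y_k|}$. Hence $Md$ alternates. Since
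$d_k=c_k$, identity \eqref{eq:no-cancel} shows that
\[
 \sum_i|(M^{-1})_{ki}|\,e^{\gamma|u_i-y_k|}\le2|d_k|\le2\Gamma.
\]
Together with \eqref{eq:decay} and \eqref{eq:index}, this proves (iii) with
$K=2D+4\Gamma$.

All absolute row and column sums of $M$ and $M^{-1}$ are now at most
$L=K\sum_{m\in\Z}e^{-\eta|m|}$. Schur's test gives (ii) with $a=L^{-2}$ and
$b=L^2$. Furthermore, for $i<n$,
\[
 1=\sum_j(M_{ij}-M_{i+1,j})(M^{-1})_{ji}
 \le L\sup_{x\in\R}|\varphi(x)-\varphi(x+u_{i+1}-u_i)|.
\]
As $\varphi$ is uniformly continuous, $u_{i+1}-u_i$ is at least some
$\delta>0$ depending only on $\varphi$ and $L$. This completes (i).

\emph{Infinitely many centers.}
We exhaust $I$ by finite intervals and obtain nodes $u^{(n)}_i$, collocation
matrices $M^{(n)}$, and inverses $B^{(n)}$, all with the same constants. We
extend these matrices by zero. Along a diagonal subsequence,
$u_i^{(n)}\to u_i\in X$ and $B^{(n)}_{ij}\to B_{ij}$ for all $i,j\in I$, and
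then $M^{(n)}_{ij}\to M_{ij}$ by continuity. The limits satisfy (i) and
$|M_{ij}|+|B_{ij}|\le Ke^{-\eta|i-j|}$, so $\norm M,\norm B\le L$. For fixed
$i,k$ and large $n$,
\[
 \sum_jM^{(n)}_{ij}B^{(n)}_{jk}=\sum_jB^{(n)}_{ij}M^{(n)}_{jk}
 =\mathbf1_{\{i=k\}},
\]
and the summands are dominated by $K^2e^{-\eta|i-j|}$. Passing to the limit
gives $B=M^{-1}$, which proves (ii) and (iii).
\end{proof}

\subsection{Critical sampling at integer times}
Every integer design is also a real design. The next theorem therefore
contains both assertions of \cite[Theorem~3.4]{KW26}.

\begin{theorem}\label{thm:critical}
Suppose that $(A^nf)_{n\ge0}$ is a frame for an infinite-dimensional Hilbert
space $\HH$, where $A$ is bounded and positive. Then there are positive
integers $t_0<t_1<\cdots$ such that $(\sqrt{t_k}\,A^{t_k}f)_{k\ge0}$, with
$f$ adjoined when $\ker A\ne\{0\}$, is a Riesz basis for $\HH$, and
\[
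 \#\{k:t_k\le R\}=n_A(R)+O(1).
\]
\end{theorem}
\begin{proof}
In the notation of Lemma~\ref{lem:spectrum}, the centers $y_j=\log(1/s_j)$
are separated by $h=\log(1+a_0/b_0)$. We take $\varphi(x)=\exp(x/2-e^x)$, so
that
\begin{equation}\label{eq:orbit-kernel}
 \varphi(\log t-y_j)=\sqrt{ts_j}\,e^{-ts_j},\qquad t>0.
\end{equation}
Up to positive row and column factors, $\varphi(u-y)$ equals $e^{vw}$ with
the increasing variables $v=e^u$ and $w=-e^{-y}$. Thus $\varphi$ is totally
positive, by positivity of generalized Vandermonde determinants
\cite{Karlin68}.

We claim that $X=\{\log n:n\in\N\}$ satisfies \eqref{eq:norming} for some
$\Gamma$. Otherwise, there are finitely supported real sequences $c^{(m)}$
with $\norm{c^{(m)}}_\infty=1$ whose sums $F_m=F_{c^{(m)}}$ tend to zero
uniformly on $X$. We may assume that $c^{(m)}\to c$ coordinatewise. Since
$\sum_j\sqrt{s_j}<\infty$, we obtain $\sum_jc_j\sqrt{s_j}e^{-ns_j}=0$ for all
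$n\ge1$. The finite signed measure on $[0,1]$ with masses
$c_j\sqrt{s_j}e^{-s_j}$ at the points $e^{-s_j}$ thus annihilates all
polynomials, and so $c=0$. For each $v>0$, it follows that
\[
 \sup_{x\le v}|F_m(x)|\le e^{v/2}\sum_j|c_j^{(m)}|\sqrt{s_j}
 \longrightarrow0.
\]
Every $x>v$ lies within $e^{-v}$ of $X$. The functions $F_m$ have a common
Lipschitz constant $\Lambda$, since $\varphi'$ decays exponentially and its
translates can be summed as in \eqref{eq:S}. Hence
$\limsup_m\norm{F_m}_\infty\le\Lambda e^{-v}$ for every $v>0$. This
contradicts Lemma~\ref{lem:coeff} and proves the claim.

Theorem~\ref{thm:main} now supplies nodes $u_k=\log t_k$ with $t_k\in\N$. The
vectors $\sqrt{t_k}A^{t_k}f$ lie in $(\ker A)^\perp$. By
\eqref{eq:orbit-kernel}, their analysis operator in the basis $(e_j)$ is
$M\operatorname{diag}(\beta_j)$, which is boundedly invertible. They
therefore form a Riesz basis for $(\ker A)^\perp$. If $\ker A\ne\{0\}$, this
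invariant subspace has codimension one and does not contain the cyclic vector
$f$, so adjoining $f$ gives a Riesz basis for $\HH$.

Finally, $n_A(R)=\#\{k:y_k\le\log R\}$. The conditions $y_k\le\log R$ and
$u_k\le\log R$ can disagree only when $|y_k-\log R|\le\rho$, and there are at
most $1+2\rho/h$ such indices.
\end{proof}

\section{A direct proof of the kernel properties}\label{sec:kernel}
The absence of real zeros of $\widehat\varphi$ is usually read off from
Schoenberg's product formula. It also follows from Lemma~\ref{lem:signs} by
the classical method of comparing numbers of sign changes: a zero would allow
convolution with $\varphi$ to turn a slow oscillation into a faster one.

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
The $1\times1$ minors give $\varphi\ge0$. After a translation,
$\varphi(0)>0$, and integrability provides $d>0$ with
$\varphi(d)\le\varphi(0)/2$. As in \cite{KW26}, we use the minor with nodes
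$d<x+d$ and centers $0<d$. It gives
\[
 \varphi(x+d)\le\frac{\varphi(d)}{\varphi(0)}\,\varphi(x)
 \le\tfrac12\varphi(x),\qquad x>0.
\]
Since $\varphi$ is bounded on $[0,d]$, it decays exponentially at $+\infty$.
The reflection of $\varphi$ is also totally positive, and \eqref{eq:decay}
follows.

Suppose that $\widehat\varphi$ has a real zero. Since $\varphi$ is real and
$\widehat\varphi(0)>0$, we may dilate $\varphi$ so that
$\widehat\varphi(\pi)=0$. By \eqref{eq:decay}, $\widehat\varphi$ is analytic
near $\R$, so $\widehat\varphi(\xi)\ne0$ for some $\xi>\pi$. We set
\[
 q(y)=\sin\pi y+(2\xi)^{-1}\sin\xi y.
\]
Each zero of $q$ lies in an interval $[k-\frac16,k+\frac16]$ with $k\in\Z$,
and $q'$ does not vanish on these intervals. For $N\in\N$, the zeros
therefore divide $[-N,N]$ into $n\le2N+2$ consecutive intervals
$J_1,\ldots,J_n$, in the interior of each of which $q$ has constant sign.

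On the other hand,
$(\varphi*q)(x)=(2\xi)^{-1}\operatorname{Im}(\widehat\varphi(\xi)e^{i\xi x})$
takes the values $\pm\tau$, where $\tau=|\widehat\varphi(\xi)|/(2\xi)>0$,
alternately along a progression of step $\pi/\xi$. We fix $r>0$ with
$2\int_{|x|>r}\varphi<\tau$. For large $N$, let $x_1<\cdots<x_m$ be the
points of the progression in $[-N+r,N-r]$, so that $m\ge2(N-r)\xi/\pi-1$.
Since $|q|\le2$, the numbers $\int_{-N}^N\varphi(x_i-y)q(y)\,dy$ still
alternate. They form a vector in the range of the $m\times n$ matrix
\[
 P_{ij}=\int_{J_j}\varphi(x_i-y)\,|q(y)|\,dy,
\]
which is totally positive because determinants are linear in each column.
Lemma~\ref{lem:signs} gives $m\le n$. As $\xi>\pi$, this fails for large $N$.
\end{proof}

\section*{Declaration of AI use}
This paper, including its proofs, was written by the AI system Claude
(Anthropic).

\begin{thebibliography}{99}
\small
\bibitem{ACCMP17}
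A. Aldroubi, C. Cabrelli, A. F. \c{C}akmak, U. Molter, and A. Petrosyan,
\emph{Iterative actions of normal operators},
J. Funct. Anal. \textbf{272} (2017), 1121--1146.

\bibitem{CT73}
J. M. Combes and L. Thomas,
\emph{Asymptotic behaviour of eigenfunctions for multiparticle
Schr\"odinger operators},
Comm. Math. Phys. \textbf{34} (1973), 251--270.

\bibitem{DFP82}
C. de Boor, S. Friedland, and A. Pinkus,
\emph{Inverses of infinite sign regular matrices},
Trans. Amer. Math. Soc. \textbf{274} (1982), 59--68.

\bibitem{DGLST26}
J. de Dios Pont, K. Gr\"ochenig, L. Liehr, I. Shafkulovska, and M. A. Taylor,
\emph{Gabor frames of totally positive functions: a complete
characterization}, arXiv:2608.04992 (2026).

\bibitem{Demko85}
S. Demko,
\emph{On the existence of interpolating projections onto spline spaces},
J. Approx. Theory \textbf{43} (1985), 151--156.

\bibitem{DNS80}
F. Deutsch, G. N\"urnberger, and I. Singer,
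\emph{Weak Chebyshev subspaces and alternation},
Pacific J. Math. \textbf{89} (1980), 9--31.

\bibitem{Gro23}
K. Gr\"ochenig,
\emph{Totally positive functions and Gabor frames over rational lattices},
Adv. Math. \textbf{427} (2023), 109113.

\bibitem{Ingham36}
A. E. Ingham,
\emph{Some trigonometrical inequalities with applications to the theory of
series}, Math. Z. \textbf{41} (1936), 367--379.

\bibitem{JK70}
R. C. Jones and L. A. Karlovitz,
\emph{Equioscillation under nonuniqueness in the approximation of continuous
functions}, J. Approx. Theory \textbf{3} (1970), 138--145.

\bibitem{Karlin68}
S. Karlin, \emph{Total Positivity, Vol.~I},
Stanford University Press, Stanford, 1968.

\bibitem{KW26}
I. A. Krishtal and J. Wu,
\emph{Totally positive interpolation and critical sampling of positive
operator orbits}, arXiv:2611.20122 (2026).

\bibitem{NW91}
F. J. Narcowich and J. D. Ward,
\emph{Norms of inverses and condition numbers for matrices associated with
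scattered data}, J. Approx. Theory \textbf{64} (1991), 69--94.

\bibitem{Powell81}
M. J. D. Powell, \emph{Approximation Theory and Methods},
Cambridge University Press, Cambridge, 1981.

\bibitem{Schoenberg51}
I. J. Schoenberg,
\emph{On P\'olya frequency functions. I. The totally positive functions and
their Laplace transforms}, J. Analyse Math. \textbf{1} (1951), 331--374.

\bibitem{Wu26}
J. Wu,
\emph{Optimal weighted sampling of positive and normal operator orbits},
arXiv:2610.31278 (2026).
\end{thebibliography}
\end{document}
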